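\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Classification of highly homotopy commutative finite H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$ be a prime. Our first goal is to classify the simply connected mod $p$ finite $A_{p+1}$-spaces which are homotopy commutative of order $(p+1)/2$. We show that they are products of copies of the $S^3$-bundle $B_1(p)$ over $S^{2p+1}$. Our second goal is a converse: the loop space $B_1(p)$ is homotopy commutative of order $p-1$. This confirms a conjecture of Hemmi and shows that his mod $p$ torus theorem is sharp. It also shows that $\mathrm{G}_2$ localized at $5$ is a Williams $C_4$-space, contrary to an earlier claim.
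\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected finite H-space. If $X$ is homotopy commutative, then it has the homotopy type of a torus by Hubbuck's theorem \cite{Hub}. This fails at an odd prime $p$, and one has to impose commutativity of higher order. For loop spaces the relevant notion is that of a \textit{Williams $C_k$-space} \cite{Wil}. Hemmi \cite{H91} and Hemmi--Kawamoto \cite{HK04} extended it to $A_k$-spaces, and we recall what we need of it in Definition \ref{dfn_C}. Throughout, spaces are $p$-complete, and \textit{mod $p$ finite} means that the mod $p$ cohomology is finite.

\begin{thm}[Hemmi, Hemmi--Kawamoto]\label{thm_torus}
A simply connected mod $p$ finite $A_p$-space which is homotopy commutative of order $p$ is contractible.
\end{thm}

It is then natural to ask which spaces appear when the order is lowered. There are many examples of order $(p-1)/2$, such as $S^3$. Hemmi and Kawamoto \cite{HK07} studied the remaining range, of order at least $(p+1)/2$. They found strong restrictions on the action of the Steenrod algebra, but these allow generators of arbitrarily large degree. A classification has been known only for $p=3$. In that case Lin \cite{Lin} showed that the cohomology is that of a product of copies of $\mathrm{Sp}(2)$, which is homotopy commutative at $3$ by McGibbon \cite{McG}. For Lie groups, see also Saumell \cite{Sau}.

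Our first goal is to solve this classification problem at the other odd primes. Let $B_1(p)$ be the $S^3$-bundle over $S^{2p+1}$ with characteristic element $\alpha_1$. It is $\mathrm{Sp}(2)$ for $p=3$ and $\mathrm{G}_2$ for $p=5$.

\begin{thm}\label{thmA}
Let $p\ge5$, and let $X$ be a simply connected mod $p$ finite $A_{p+1}$-space. If $X$ is a $C_{(p+1)/2}$-space, then $X$ is homotopy equivalent to a product of copies of $B_1(p)$.
\end{thm}

\begin{rem}
The $A_{p+1}$-form is used only to extend the cohomology generators over the $p$-th projective space. So the theorem also holds for $A_p$-spaces with $A_p$-primitive generators. We do not treat $A_p$-spaces without this property, for which \cite{HK07} uses a modified projective space.
\end{rem}

The space $B_1(p)$ has a loop structure, constructed by Clark and Ewing \cite{CE} from the dihedral group of order $2(p+1)$. Our second goal is to show that it does occur in Theorem \ref{thmA}.

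\begin{thm}\label{thmB}
For $p\ge5$, the loop space $B_1(p)$ is a Williams $C_{p-1}$-space.
\end{thm}

This is the highest order permitted by Theorem \ref{thm_torus}. It confirms Hemmi's conjecture \cite[p.~107]{H91} on the higher homotopy commutativity of $B_1(p)$. Together, the two theorems give the following.

\begin{cor}\label{corC}
Let $p\ge5$. For a simply connected mod $p$ finite loop space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a Williams $C_{(p+1)/2}$-space,
\item $X$ is a Williams $C_{p-1}$-space,
\item $X$ is a product of copies of $B_1(p)$ as a loop space.
\end{enumerate}
\end{cor}

\begin{cor}\label{corD}
The Lie group $\mathrm{G}_2$, completed or localized at $5$, is a Williams $C_4$-space.
\end{cor}

Corollary \ref{corD} contradicts Theorem 1.7 of Hasui--Kishimoto--Tsutaya \cite{HKT}, which asserts that $(\mathrm{G}_2)_{(5)}$ is not a Williams $C_3$-space. Their proof ends with a linear system which is stated to have no $5$-local solution. We solve that system in Remark \ref{rem_HKT}.

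Our method nevertheless comes from \cite{HKT}. There, a projective space is reduced to a small model built from the generators, and commutativity which Steenrod operations cannot see is tested by Chern characters in a summand of K-theory. We apply this to a space $X$ which is not known in advance. The way we remove decomposable terms goes back to Hemmi \cite{H91}. The case $j=0$ of Lemma \ref{lem_growth} is essentially in \cite{HK07}, and Lemma \ref{lem_gap} is a variant of an argument of Wilkerson \cite{Wk}.

Section \ref{sec_proj} recalls projective spaces. In Section \ref{sec_red}, we reduce their cohomology and K-theory to a single extension of modules. In Section \ref{sec_wt}, we derive restrictions on the degrees of the generators, and Section \ref{sec_A} proves Theorem \ref{thmA}. Theorem \ref{thmB} and the corollaries are proved in Section \ref{sec_B}.

\section{Projective spaces}\label{sec_proj}

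From now on $p\ge5$, $k=(p+1)/2$, and K-theory has coefficients in $\Z_p$. We write $\nu$ for the $p$-adic valuation and put
\[
r=1+p,\qquad \gamma=\psi^r,\qquad\text{so that}\qquad \nu(r^a-r^b)=1+\nu(a-b).
\]

An $A_n$-space $X$ has projective spaces $\Sigma X=P_1X\subset\cdots\subset P_nX$ with $P_iX/P_{i-1}X\simeq(\Sigma X)^{\wedge i}$ \cite{Sta}.

\begin{dfn}\label{dfn_C}
A homotopy commutative $A_n$-space $X$ is called a \textit{$C_n$-space} if the map $\Sigma X\vee\cdots\vee\Sigma X\to P_nX$ given by the inclusion on each of the $n$ summands extends over $(\Sigma X)^n$.
\end{dfn}

For a loop space we may replace $P_nX$ by $BX$, and the condition is equivalent to that of Williams; see \cite[Section 3]{Sau} and \cite[Section 3]{HKT}. The quasi $C_n$-spaces of \cite{H91} and the $AC_n$-spaces of \cite{HK04} satisfy it.

Until Section \ref{sec_B}, $X$ is as in Theorem \ref{thmA}. By Kane \cite{Kan}, a simply connected homotopy associative mod $p$ finite H-space with commutative mod $p$ Pontryagin ring has no $p$-torsion. Hence, by the theorems of Borel and Samelson--Leray,
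\[
H^*(X;\Z_p)=\Lambda(x_1,\ldots,x_\ell),\qquad |x_i|=2n_i-1,\quad n_i\ge2,
\]
with $x_i$ primitive. We say that classes of degree $2a$, and generators $x_i$ of degree $2a-1$, have \textit{weight} $a$. For a torsion-free module with Adams operations, the weight $a$ part of its rationalization is the subspace on which $\psi^q=q^a$ for all $q$. We write $F^a$ for the submodule of elements whose components all have weight at least $a$.

The following is essentially due to Iwase \cite{Iw}.

\begin{prp}\label{prp_ring}
The rings $H^*(P_pX;\F_p)$ and $K^0(P_pX)$ have quotients
\[
\mathcal{H}=\F_p[y_1,\ldots,y_\ell]/(y_1,\ldots,y_\ell)^{p+1},\qquad
\mathcal{K}=\Z_p[\eta_1,\ldots,\eta_\ell]/(\eta_1,\ldots,\eta_\ell)^{p+1}
\]
which inherit the reduced powers and the Adams operations, respectively. Restriction to $P_{p-1}X$ factors through them, and restriction to $\Sigma X$ identifies their indecomposables with those of $X$. If $\eta_i$ is given weight $n_i$, then $F^a\mathcal{K}$ is spanned by the monomials of weight at least $a$, and it is the image of $F^aK^0(P_pX)$.
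\end{prp}

\begin{proof}
Consider the $\Z_p$-cohomology spectral sequence of the filtration of $P_{p+1}X$. Its $E_1$-term is the truncated cobar complex of $H^*(X;\Z_p)$. In filtrations at most $p$, its $E_2$-term is therefore polynomial and of even total degree. Thus the suspension of $x_i$ extends to a class $y_i$ on $P_pX$.

The spectral sequence of $P_pX$ now gives
\[
H^*(P_pX;\Z_p)=\Z_p[y_1,\ldots,y_\ell]/(y_1,\ldots,y_\ell)^{p+1}\oplus S.
\]
Here $S$ is the image of the span of those tensors in $\tilde H^*(X)^{\otimes p}$ which have a decomposable factor. It is a torsion-free ideal, it vanishes on $P_{p-1}X$, and its reduction is closed under the reduced powers. Dividing by it gives $\mathcal{H}$.

In K-theory, divide by the classes whose Chern character lies in $S\otimes\Q$. They form an ideal closed under the Adams operations. This ideal contains the images of the K-theory tensors with a decomposable factor, so its associated graded module is the even part of $S$. We take for $\eta_i$ any class with leading term $y_i$.
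\end{proof}

By Atiyah \cite[Sections 5 and 6]{At}, an element $x\in F^a$ of the K-theory of a torsion-free complex satisfies
\begin{equation}\label{eq_At}
\psi^px=x^p+px_{(1)}+\cdots+p^ax_{(a)},\qquad x_{(i)}\in F^{pa-i(p-1)},
\end{equation}
where $x_{(i)}$ represents $\PP^{a-i}$ of the leading term of $x$ modulo $p$. By Proposition \ref{prp_ring}, the same holds in $\mathcal{K}$.

\section{Reduction to an extension of modules}\label{sec_red}

The Adams idempotents \cite[Lecture 4]{Ad} split the indecomposables of $\mathcal{K}$ according to the weight modulo $p-1$. Fix a residue class. Let $V$ be the corresponding summand, and let $\bar V$ be the corresponding summand of the indecomposables of $\mathcal{H}$. Note that $\psi^pV\subset pV$.

\begin{prp}\label{prp_ext}
There are exact sequences
\[
0\to\Sym^pV\to E\to V\to0,\qquad 0\to\Sym^p\bar V\to\bar E\to\bar V\to0
\]
of subquotients of $\mathcal{K}$ and $\mathcal{H}$, compatible with the operations. The map $F^aE\to F^aV$ is surjective, the formula \eqref{eq_At} holds in $E$, and $\PP^ax=x^p$ for $x\in\bar E$ of weight $a$. Here $x^p$ means the $p$-th power of the image of $x$ in $V$ or $\bar V$.
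\end{prp}

\begin{proof}
Let $I\subset\mathcal{K}$ be the augmentation ideal and $Q=I/I^2$. For $2\le w\le k$, restrict the map of Definition \ref{dfn_C} to $(\Sigma X)^w$ and divide by the decomposables in each factor. This gives a ring homomorphism $\mathcal{K}\to(\Z_p\oplus Q)^{\otimes w}$, where $Q^2=0$. Projecting to $Q^{\otimes w}$ and then to $\Sym^wQ$, we obtain an additive map
\[
\varphi_w\colon I\to\Sym^wQ
\]
which commutes with the Adams operations. It vanishes on $I^{w+1}$, and on $I^w/I^{w+1}=\Sym^wQ$ it is multiplication by the unit $w!$.

So, after adding to $\eta_i$ decomposable monomials of weight at least $n_i$, we may assume that $\varphi_w(\eta_i)=0$ for $2\le w\le k$. Then
\[
\tilde E=\bigcap_{w=2}^k\ker\varphi_w=\Z_p\{\eta_1,\ldots,\eta_\ell\}\oplus I^{k+1}
\]
is closed under the Adams operations. It is spanned by monomials, so \eqref{eq_At} holds in $\tilde E$ by projection.

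An Adams operation takes a monomial of length $w>k$ to a combination of monomials of length $w$, modulo $I^{w+k}$. Since $w+k\ge p+2$, we have $I^{w+k}=0$. Hence the monomials of length $w$ with $k<w<p$ span a submodule closed under the Adams operations. The quotient of $\tilde E$ by it is an extension of $Q$ by $\Sym^pQ$.

Push this extension out along $\Sym^pQ\to\Sym^pV$, and let $E$ be the summand in our residue class. All of $\Sym^pV$ lies in that summand since $p\equiv1\bmod p-1$. The same construction with the total reduced power gives $\bar E$.
\end{proof}

\section{Weights of the generators}\label{sec_wt}

Suppose $V\ne0$. We call $n$ a \textit{weight} if the weight $n$ part $\bar V_n$ is nonzero. All weights are at least $2$ and are congruent modulo $p-1$. Let $N$ be the largest weight and put
\[
m=\lceil N/p\rceil.
\]

\subsection{\texorpdfstring{Weights prime to $p$}{Weights prime to p}}

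For $j\ge1$, let $D_j$ be the Milnor basis element dual to $\xi_j$. It is a derivation which raises weight by $p^j-1$, and $D_jt=t^{p^j}$ for $t$ of degree $2$. In particular $D_1=\PP^1$. Let $D_0$ be multiplication by the weight. For a class $x$ of weight $a$ and $j\ge0$, we have
\begin{equation}\label{eq_D}
D_{j+1}\PP^{a-1}x=(D_jx)^p.
\end{equation}
Indeed, both sides are sums of composites of reduced powers applied to $x$. So it suffices to take for $x$ a product $t_1\cdots t_a$ of classes of degree $2$, and then both sides equal $\sum_ix^pt_i^{p^{j+1}-p}$.

\begin{lem}\label{lem_growth}
If $a>m$ and $j\ge0$, then $D_j\bar V_a\subset D_{j+1}\bar V$.
\end{lem}

\begin{proof}
Lift $v\in\bar V_a$ to $x\in\bar E$. The class $\PP^{a-1}x$ has weight $pa-p+1>N$, so it lies in $\Sym^p\bar V$. Since $D_{j+1}$ is a derivation, \eqref{eq_D} shows that $(D_jv)^p$ vanishes in the polynomial ring $\Sym(\bar V/D_{j+1}\bar V)$. Hence $D_jv$ vanishes there.
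\end{proof}

\begin{prp}\label{prp_prime}
Let $n>m$ be a weight prime to $p$. Then $\PP^1\colon\bar V_{n-p+1}\to\bar V_n$ is surjective, and
\[
p^j<n<p^j+m\qquad\text{for some }j\ge1.
\]
\end{prp}

\begin{proof}
We have $\bar V_n=D_0\bar V_n$. If $\bar V_n=D_j\bar V_{n-p^j+1}$ and $n-p^j+1>m$, then $\bar V_n=D_{j+1}\bar V_{n-p^{j+1}+1}$ by Lemma \ref{lem_growth}. The first step of this induction is the first assertion. The induction stops at some $j\ge1$ with $2\le n-p^j+1\le m$.
\end{proof}

\subsection{\texorpdfstring{Weights divisible by $p$}{Weights divisible by p}}

\begin{lem}\label{lem_gap}
Let $n$ be a weight with $e=\nu(n)\ge1$. Put $g=e+1$ if $e\le3$, and $g=3e-1$ if $e\ge4$. If $pn-g(p-1)>N$, then $n-i(p-1)$ is a weight for some $1\le i\le g$.
\end{lem}

\begin{proof}
Suppose not. Let $E'$ be the pushout of $E$ along $\Sym^pV\to\Sym^p(V/F^{n+1}V)$. The formula \eqref{eq_At} holds in $E'$. Its top weight is $pn$, and $F^{pn-g(p-1)}E'=F^{pn}E'$. Choose $x\in F^nE'$ whose image in $V/F^{n+1}V$ is not divisible by $p$. By \eqref{eq_At},
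\[
\psi^px\equiv u\mod p^{g+1}
\]
for some $u\in F^{pn}E'$ with $u\equiv x^p\not\equiv0\bmod p$.

Put $t=0$ if $e\le3$ and $t=e-1$ if $e\ge4$, and consider
\[
\Pi=\prod_{j=0}^t\bigl(\gamma-r^{n+j(p-1)}\bigr).
\]
Then $\Pi x\in F^{n+(t+1)(p-1)}E'$. In the formula \eqref{eq_At} for $\Pi x$, the terms with $i<p(t+1)$ have weight greater than $pn$, so they vanish. Hence $\Pi\psi^px=\psi^p\Pi x$ is divisible by $p^{p(t+1)}$.

On the other hand, $\Pi$ multiplies $u$ by a scalar of valuation
\[
\sum_{j=0}^t\bigl(1+\nu(n-j)\bigr)=t+1+e+\nu(t!).
\]
In both cases this is at most $g$, and $g<p(t+1)$. This is a contradiction.
\end{proof}

Define an increasing function $\delta$ by
\[
\delta(0)=0,\qquad\delta(e)=(e+1)(p-1)\ \ (1\le e\le3),\qquad\delta(e)=2e^2(p-1)\ \ (e\ge4).
\]
Since $p\ge5$, we have $\delta(e)\le p^e/2$ for $e\ge2$, and $\delta(e)\le p^e/4$ for $e\ge3$.

\begin{prp}\label{prp_div}
If $n\ge N/2$ is a weight divisible by $p$, then there is a weight $n'$ prime to $p$ with $n-\delta(\nu(n))\le n'<n$.
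\end{prp}

\begin{proof}
Let $e=\nu(n)$. If $e\le3$, then $pn-(e+1)(p-1)>2n\ge N$. So Lemma \ref{lem_gap} applies, and the weight it gives is prime to $p$ since $e+1<p$.

If $e\ge4$, we apply the lemma repeatedly. A step from a weight of valuation $j$ lowers the weight by $i(p-1)$ with $1\le i\le3j-1<p^j$, so it lowers the valuation. The total descent is thus at most $(p-1)\sum_{j=1}^e(3j-1)\le\delta(e)\le n/4$. The hypothesis of the lemma holds at each step, because $3pn/4-n/4>N$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec_A}

We keep the notation of the previous section and show that $N=p+1$.

\begin{lem}\label{lem_large}
We have $N\le p^2$.
\end{lem}

\begin{proof}
Suppose $p^J<N\le p^{J+1}$ with $J\ge2$. By Proposition \ref{prp_prime}, every weight prime to $p$ is less than $p^J+m$. So Proposition \ref{prp_div} gives
\begin{equation}\label{eq_N}
N\le p^J+m-1+\delta(\nu(N)).
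\end{equation}
If $N=p^{J+1}$, the right side is less than $2N/p+N/2<N$. Thus $\nu(N)\le J$, and \eqref{eq_N} gives $(1-1/p)N<3p^J/2$. Hence $N<2p^J$, and so $\nu(N)\le J-1$. We have $N=pm$ if $p$ divides $N$, and $N\ge pm-p+1$ otherwise. In either case \eqref{eq_N} yields
\begin{equation}\label{eq_m}
(p-1)m\le p^J-1+\delta(J-1).
\end{equation}

We claim that there is a weight $n'$ prime to $p$ with $p^J-\delta(J)\le n'<p^J$. Let $n$ be the least weight greater than $p^J$. If $p$ divides $n$, then $\nu(n)<J$, and we apply Proposition \ref{prp_div} to $n$. Otherwise $n-p+1$ is a weight by Proposition \ref{prp_prime}, and it lies between $p^J-p+2$ and $p^J$. Either it is prime to $p$, or it equals $p^J$ and we apply Proposition \ref{prp_div} to it. This proves the claim.

Next we check that $p^{J-1}+m\le p^J-\delta(J)$. For $J=2$, \eqref{eq_m} gives $m\le p+3$, and $2p+3\le p^2-3(p-1)$ since $p\ge5$. For $J\ge3$, the left side is less than $p^J/2$ by \eqref{eq_m}, and the right side is at least $3p^J/4$.

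Therefore $p^{J-1}+m\le n'<p^J$, which contradicts Proposition \ref{prp_prime}.
\end{proof}

\begin{lem}\label{lem_small}
We have $N=p+1$ or $N=2p$, and $\PP^1\colon\bar V_2\to\bar V_{p+1}$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem_large} and Proposition \ref{prp_prime}, every weight prime to $p$ is less than $p+m$. If $N$ is prime to $p$, then $p<N<p+m$, which forces $N=p+1$.

Otherwise $N=pm$ with $m\le p$, and $pm\le p+m-1+\delta(\nu(N))$ by Proposition \ref{prp_div}. This fails for $m=p$, and for $m<p$ it gives $m\le3$. If $m=1$, Proposition \ref{prp_div} gives a weight at most $1$, which is absurd.

Suppose $m=3$. Then $2p+1$ is not a weight. So $p+2$ is a weight by Proposition \ref{prp_div}, and $3$ is a weight by Proposition \ref{prp_prime}. For $0\ne x\in\bar E$ of weight $3$, we have $\PP^1\PP^2x=3x^p\ne0$. But $\PP^2x$ has weight $2p+1$, and $\Sym^p\bar V$ begins in weight $3p$. Thus $\PP^2x=0$, a contradiction.

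In the two remaining cases $m=2$, and the weights are among $2$, $p+1$ and $2p$. The map $\PP^1\colon\bar V_2\to\bar V_{p+1}$ is surjective by Proposition \ref{prp_prime}. It is injective because $\bar E$ and $\bar V$ agree in weight $p+1$, and $\PP^1\PP^1x=2x^p$ for $x$ of weight $2$.
\end{proof}

\begin{lem}\label{lem_2p}
We have $N\ne2p$.
\end{lem}

\begin{proof}
Suppose $N=2p$. In $\bar V$ we have $\PP^1\bar V_{p+1}=\PP^1\PP^1\bar V_2=0$. By \eqref{eq_At}, $\psi^p$ is therefore divisible by $p^{p+1}$ on $F^{p+1}V$. So the projector $(\psi^p-p^{2p})/(p^{p+1}-p^{2p})$ is integral there, and
\[
F^{p+1}V=U\oplus U',
\]
where $U$ has pure weight $p+1$ and $U'\ne0$ has pure weight $2p$. The operator $T=\gamma-1$ vanishes modulo $p$ on $U\oplus U'$. By Lemma \ref{lem_small}, it follows that $\dim T(V/p)\le\operatorname{rank}U$.

Lift $u\in U$ to $x\in F^{p+1}E$. Then $\psi^px\equiv u^p+px_{(1)}\bmod p^2$, with $x_{(1)}\in F^{p^2+1}E\subset\Sym^pV$. The element $(\gamma-r^{p+1})x$ lies in $\Sym^pV$, where $\psi^p$ is divisible by $p^p$. Since $\gamma$ commutes with $\psi^p$, we get
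\[
(r^{p(p+1)}-r^{p+1})u^p+pTx_{(1)}\equiv0\mod p^2.
\]
The first coefficient has valuation $1$, so $u^p\in T\Sym^p(V/p)$. As $\gamma$ acts trivially on the polynomial ring on $(V/p)/T(V/p)$, we conclude that $u\in T(V/p)$. Thus $T(V/p)=U/p$.

Hence $\gamma\equiv1\bmod p$ on $V/U$. The projector $(\gamma-r^2)/(r^{2p}-r^2)$ is then integral on $V/U$, and it gives a retraction $V\to U'$ commuting with the Adams operations. Push $E$ out along $\Sym^pV\to\Sym^pU'$, and let $x$ lift a basis element $b$ of $U'$. Then
\[
\psi^px=p^{2p}x+w,\qquad\gamma x=r^{2p}x+w'
\]
with $w,w'\in\Sym^pU'$ and $w\equiv b^p\bmod p$. Commutativity of the two operations gives
\[
(r^{2p^2}-r^{2p})w=(p^{2p^2}-p^{2p})w'.
\]
The left side is not divisible by $p^3$, whereas the right side is.
\end{proof}

Let $A=S^3\cup_{\alpha_1}e^{2p+1}$ be the $(2p+1)$-skeleton of $B_1(p)$. Since $p\ge5$, the suspension map $A\to\Omega\Sigma A$ extends over $B_1(p)$ by Cohen--Neisendorfer \cite{CN}. So every map from $A$ to a connected H-space extends over $B_1(p)$.

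\begin{lem}\label{lem_type}
Let $Y$ be a simply connected H-space with
\[
H^*(Y;\F_p)=\Lambda(u_1,\ldots,u_s,\PP^1u_1,\ldots,\PP^1u_s),\qquad|u_i|=3.
\]
Then $Y\simeq B_1(p)^s$.
\end{lem}

\begin{proof}
Multiplying maps $S^3\to Y$ dual to the $u_i$, we get a $2p$-connected map $(S^3)^s\to Y$. Since $\PP^1$ detects $\alpha_1$, the relative $(2p+1)$-cells kill $\pi_{2p}((S^3)^s)$, so $\pi_{2p}(Y)=0$. Thus each of our maps extends over $A$, and then over $B_1(p)$. The product of the extensions is an isomorphism on $H^3$, and hence on all of the mod $p$ cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmas \ref{lem_small} and \ref{lem_2p}, a nonzero summand $\bar V$ has only the weights $2$ and $p+1$, and $\PP^1$ is an isomorphism between these two parts. So Lemma \ref{lem_type} applies to $X$.
\end{proof}

\section{\texorpdfstring{Higher homotopy commutativity of $B_1(p)$}{Higher homotopy commutativity of B1(p)}}\label{sec_B}

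Let $\mathcal{O}$ be the unramified quadratic extension of $\Z_p$, and let $\mu\subset\mathcal{O}^\times$ be the group of $(p+1)$-st roots of unity. Together with conjugation, $\mu$ generates a dihedral group $W$ of order $2(p+1)$, which acts on $BT=K(\mathcal{O},2)$. Let $BG$ be the completed Borel construction \cite{CE}. As $|W|$ is prime to $p$, the cohomology and the K-theory of $BG$ are the $W$-invariants of those of $BT$.

Write $H^2(BT;\Z_p)=\{at+\bar a\bar t\mid a\in\mathcal{O}\}$, where $\omega\in\mu$ multiplies $t$ by $\omega$ and $\bar t$ by $\omega^{-1}$. Then
\[
H^*(BG;\Z_p)=\Z_p[y,z],\qquad y=t\bar t,\quad z=t^{p+1}+\bar t^{p+1}.
\]
Modulo $p$ we have $\PP^1t=\bar t^p$ and $\PP^1\bar t=t^p$, so $\PP^1y=z$. By Lemma \ref{lem_type}, $G=\Omega BG$ is homotopy equivalent to $B_1(p)$. This is the loop structure meant in Theorem \ref{thmB}.

\subsection{Chern characters}

The $W$-invariant element
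\[
\frac1{p+1}\sum_{\omega\in\mu}e^{\omega t+\omega^{-1}\bar t}=\sum_{a\equiv b\bmod p+1}\frac{t^a\bar t^b}{a!\,b!}
\]
is the Chern character of an element of $K^0(BG)$. Let $\Xi$ be the component of that element in weights congruent to $2$ modulo $p-1$. Put
\[
\xi=y+\frac{z}{(p+1)!}.
\]

\begin{lem}\label{lem_ch}
Modulo $(y,z)^p$, we have $\ch\Xi\equiv\xi+f(\xi,z)$, where $f$ is a homogeneous polynomial of degree $k=(p+1)/2$ with coefficients in $\Z_p$.
\end{lem}

\begin{proof}
For $i\ge1$, we have $t^{i(p+1)}+\bar t^{i(p+1)}\equiv z^i\bmod y^{p+1}$. So, modulo $y^{p+1}$, the series $\ch\Xi$ is the sum of the terms
\[
\frac{y^bz^i}{b!\,(b+i(p+1))!}\qquad\text{with }b+i\equiv1\bmod\frac{p-1}2.
\]
Modulo $(y,z)^p$, only $b+i=1$ and $b+i=k$ contribute. The terms of the first kind add up to $\xi$. Put
\[
Z=\frac z{(p+1)!},\qquad h(i)=\frac{i!\,((p+1)!)^i}{(k+ip)!},
\]
and let $\Delta$ be the forward difference operator. The terms of the second kind add up to
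\[
\frac1{k!}\sum_{i=0}^k\binom kih(i)\,y^{k-i}Z^i=\frac1{k!}\sum_{j=0}^k\binom kj(\Delta^jh)(0)\,\xi^{k-j}Z^j.
\]
Since $\nu((p+1)!)=1$ and $k\le p-1$, it suffices to prove that
\begin{equation}\label{eq_h}
\Delta^jh\equiv0\mod p^j\qquad\text{for }0\le j\le p-1.
\end{equation}

We have $h(0)=1/k!$ and $h(i+1)=\rho(ip)h(i)$, where
\[
\rho(x)=(p+1)\,(p-1)!\prod_{\substack{1\le l\le p\\ l\ne p-k}}(x+k+l)^{-1}\in\Z_p[[x]].
\]
The numbers $k+l$ in this product run over the nonzero residues modulo $p$. Hence $\rho(x)\equiv(1-x^{p-1})^{-1}\bmod p$. So the function $q(i)=\rho(ip)-1$ is a power series in $i$ whose $j$-th coefficient is divisible by $p^{j+1}$ for $j\le p-2$, and by $p^j$ for all $j$. It follows that $\Delta^jq\equiv0\bmod p^{j+1}$ for $j\le p-2$.

The function $h$ takes values in $\Z_p$, and $\Delta h=qh$. Thus
\[
(\Delta^{j+1}h)(i)=\sum_{l=0}^j\binom jl(\Delta^lq)(i)\,(\Delta^{j-l}h)(i+l),
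\]
and \eqref{eq_h} follows by induction on $j$.
\end{proof}

Let $Y=(\Sigma A)^{p-1}$, and let $\iota\colon\Sigma A\to BG$ be adjoint to the inclusion $A\to G$.

\begin{prp}\label{prp_alpha}
There is a ring homomorphism $\alpha\colon K^0(BG)\to K^0(Y)$ which commutes with the Adams operations and restricts to $\iota^*$ on each factor $\Sigma A$.
\end{prp}

\begin{proof}
Let $\zeta=(\gamma-r^2)\Xi$. The linear part of $\ch\zeta$ is a unit multiple of $z$, so $K^0(BG)=\Z_p[[\Xi,\zeta]]$. In particular, $\iota^*\xi$ and $\iota^*z$ lie in $\ch\tilde K^0(\Sigma A)$.

Define a graded ring homomorphism $\alpha\colon\Q_p[y,z]\to H^*(Y;\Z_p)\otimes\Q$ by sending each of $y$ and $z$ to the sum of its restrictions to the $p-1$ factors. Then $\alpha$ kills $(y,z)^p$, and it takes $\xi$ and $z$ into $\ch K^0(Y)$. By Lemma \ref{lem_ch}, it also takes $\ch\Xi$ into $\ch K^0(Y)$. Being graded, it commutes with the Adams operations, so the same holds for $\ch\zeta$.
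\end{proof}

\subsection{Realization}

We now let $V=\tilde K^0(\Sigma G)$, the module of indecomposables of $K^0(BG)$. The fibration $S^3\to G\to S^{2p+1}$ gives an exact sequence
\begin{equation}\label{eq_V}
0\to\tilde K^0(S^{2p+2})\to V\to\tilde K^0(S^4)\to0.
\end{equation}
The $e$-invariant of $g\in\pi_{2d-2}(G)$ is the extension of $V$ by $\tilde K^0(S^{2d})$, as modules with Adams operations, given by the mapping cone of $\Sigma g$.

\begin{lem}\label{lem_e}
If $d\le p^2-1$, then an element $g\in\pi_{2d-2}(G)$ with trivial $e$-invariant is zero.
\end{lem}

\begin{proof}
By Toda \cite[Chapter XIII]{Tod}, the homotopy groups of $S^{2p-1}$ and $S^{2p+1}$ in the positive stems less than $2p(p-1)-2$ are generated by the elements $\alpha_j$ of order $p$ in the stems $2j(p-1)-1$. Consider also Toda's fibration $S^{2p-1}\to\Omega S^3\langle3\rangle\to\Omega S^{2p+1}$. We find that, for $d\le p^2-1$, each of $\pi_{2d-2}(S^{2p+1})$ and $\pi_{2d-2}(S^3)$ is either zero or of order $p$ and generated by some $\alpha_j$. The $e$-invariant detects these elements \cite{AdJ}.

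The image of $g$ in $\pi_{2d-2}(S^{2p+1})$ has trivial $e$-invariant, so $g$ comes from some $g'\in\pi_{2d-2}(S^3)$. If $d=p+1$, then $g'$ is a multiple of $\alpha_1$, which vanishes in $G$. Otherwise no nonzero map $\tilde K^0(S^{2p+2})\to\tilde K^0(S^{2d})$ commutes with the Adams operations. By \eqref{eq_V}, the $e$-invariant of $g'$ is then trivial, and so $g'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We realize $\alpha$ by a map $Y\to BG$ one cell at a time, starting from $\iota$ on the wedge of the factors. The remaining cells have dimension $2d$ with $4\le d\le p^2-1$. Suppose that $\phi\colon Y'\to BG$ induces the restriction of $\alpha$, and that the next cell is attached by $\partial\colon S^{2d-1}\to Y'$.

The K-theory of the mapping cone of $\phi\partial$ is the pullback of
\[
K^0(BG)\to K^0(Y')\leftarrow K^0(Y'\cup e^{2d}).
\]
So $\alpha$ gives a multiplicative section of its projection to $K^0(BG)$, and this section commutes with the Adams operations. Let $g\in\pi_{2d-2}(G)$ be adjoint to $\phi\partial$. Products vanish on the mapping cone of $\Sigma g$, so the section descends to the indecomposables $V$. Thus $g$ has trivial $e$-invariant, and $\phi$ extends over the cell by Lemma \ref{lem_e}.

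The homomorphism induced by the extension differs from $\alpha$ by a map $V\to\tilde K^0(S^{2d})$ which commutes with the Adams operations. Such a map is zero unless $d=p+1$. In that case it is determined by its degree on $z$. This degree is divisible by $p$, because $\xi$ lies in $\ch V$. Since the image of $\pi_{2p+1}(G)\to\pi_{2p+1}(S^{2p+1})$ has index $p$, we can remove the difference by changing the extension by an element of $\pi_{2p+2}(BG)$. This completes the induction.

Finally, the composite $B_1(p)\to\Omega\Sigma A\xrightarrow{\Omega\iota}G$ is an equivalence, so $\Omega\iota$ has a right homotopy inverse. Taking the adjoint, we see that the inclusion $\Sigma G\to BG$ factors through $\iota$. The composite $(\Sigma G)^{p-1}\to Y\to BG$ is then the extension required by Definition \ref{dfn_C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Theorem \ref{thmB} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Assume (1). By Theorem \ref{thmA}, $H^*(BX;\F_p)$ is polynomial on equally many generators of weights $2$ and $p+1$. These weights are prime to $p$. So, by Dwyer--Miller--Wilkerson \cite{DMW}, $BX$ is the Clark--Ewing space of a $p$-adic reflection group with these degrees.

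The center of an irreducible factor of this group has order dividing $p-1$, and this order is the greatest common divisor of the degrees of the factor. Hence the factor has an invariant of degree $2$, and it is a real reflection group. The smallest and the largest degree of an irreducible real reflection group each occur once. So the factor has order $2$ or is dihedral of order $2(p+1)$. The first case is excluded because the two degrees occur equally often.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
For $p=5$, the space $BG$ is the completion of $B\mathrm{G}_2$, so the completed case is Theorem \ref{thmB}. The class $y$ spans the invariants of degree $2$, and $z$ spans the harmonic invariants of degree $6$. Both lines are defined over $\Q$. Thus $\alpha$ is defined over $\Q\cap\Z_5=\Z_{(5)}$, and the proof of Theorem \ref{thmB} applies to the localization.
\end{proof}

\begin{rem}\label{rem_HKT}
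After each equation is divided by the coefficient of $a$, the linear system at the end of \cite[Section 7]{HKT} reads
\[
a+5!\,b=e_1,\qquad a+2\cdot5!\,b+5!^2c=e_2,\qquad a+3\cdot5!\,b+3\cdot5!^2c+5!^3d=e_3,
\]
where $e_1=1/2016$, $e_2=1/216216$ and $e_3=1/102918816$. We have $e_i=h(i)/36$, so that computation agrees with Lemma \ref{lem_ch} up to its last step. All three denominators are congruent to $16$ modulo $25$. Hence
\[
a=3e_1-3e_2+e_3,\qquad b=\frac{-2e_1+3e_2-e_3}{5!},\qquad c=\frac{e_1-2e_2+e_3}{5!^2},\qquad d=0
\]
is a solution in $\Z_{(5)}$.
\end{rem}

\begin{thebibliography}{DMW92}

\bibitem[Ada66]{AdJ} J.~F. Adams. On the groups $J(X)$. IV. \textit{Topology}, 5:21--71, 1966.

\bibitem[Ada69]{Ad} J.~F. Adams. Lectures on generalised cohomology. In \textit{Lecture Notes in Math.} 99, pages 1--138. Springer, 1969.

\bibitem[Ati66]{At} M.~F. Atiyah. Power operations in $K$-theory. \textit{Quart. J. Math. Oxford Ser. (2)}, 17:165--193, 1966.

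\bibitem[CE74]{CE} A.~Clark and J.~Ewing. The realization of polynomial algebras as cohomology rings. \textit{Pacific J. Math.}, 50:425--434, 1974.

\bibitem[CN84]{CN} F.~R. Cohen and J.~A. Neisendorfer. A construction of $p$-local $H$-spaces. In \textit{Lecture Notes in Math.} 1051, pages 351--359. Springer, 1984.

\bibitem[DMW92]{DMW} W.~G. Dwyer, H.~R. Miller, and C.~W. Wilkerson. Homotopical uniqueness of classifying spaces. \textit{Topology}, 31:29--45, 1992.

\bibitem[Hem91]{H91} Y.~Hemmi. Higher homotopy commutativity of $H$-spaces and the mod $p$ torus theorem. \textit{Pacific J. Math.}, 149:95--111, 1991.

\bibitem[HK04]{HK04} Y.~Hemmi and Y.~Kawamoto. Higher homotopy commutativity of $H$-spaces and the permuto-associahedra. \textit{Trans. Amer. Math. Soc.}, 356:3823--3839, 2004.

\bibitem[HK07]{HK07} Y.~Hemmi and Y.~Kawamoto. Higher homotopy commutativity and cohomology of finite $H$-spaces. \textit{Geom. Topol. Monogr.}, 10:167--186, 2007.

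\bibitem[HKT16]{HKT} S.~Hasui, D.~Kishimoto, and M.~Tsutaya. Higher homotopy commutativity in localized Lie groups and gauge groups. arXiv, December 2016.

\bibitem[Hub69]{Hub} J.~R. Hubbuck. On homotopy commutative $H$-spaces. \textit{Topology}, 8:119--126, 1969.

\bibitem[Iwa84]{Iw} N.~Iwase. On the $K$-ring structure of $X$-projective $n$-space. \textit{Mem. Fac. Sci. Kyushu Univ. Ser. A}, 38:285--297, 1984.

\bibitem[Kan76]{Kan} R.~Kane. Torsion in homotopy associative $H$-spaces. \textit{Illinois J. Math.}, 20:476--485, 1976.

\bibitem[Lin]{Lin} J.~P. Lin. Mod $3$ truncated polynomial algebras over the Steenrod algebra.

\bibitem[McG84]{McG} C.~A. McGibbon. Homotopy commutativity in localized groups. \textit{Amer. J. Math.}, 106:665--687, 1984.

\bibitem[Sau95]{Sau} L.~Saumell. Higher homotopy commutativity in localized groups. \textit{Math. Z.}, 219:203--213, 1995.

\bibitem[Sta63]{Sta} J.~D. Stasheff. Homotopy associativity of $H$-spaces. I, II. \textit{Trans. Amer. Math. Soc.}, 108:275--312, 1963.

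\bibitem[Tod62]{Tod} H.~Toda. \textit{Composition methods in homotopy groups of spheres}. Ann. of Math. Studies 49. Princeton University Press, 1962.

\bibitem[Wilk73]{Wk} C.~Wilkerson. $K$-theory operations in mod $p$ loop spaces. \textit{Math. Z.}, 132:29--44, 1973.

\bibitem[Will69]{Wil} F.~D. Williams. Higher homotopy-commutativity. \textit{Trans. Amer. Math. Soc.}, 139:191--206, 1969.

\end{thebibliography}
\end{document}
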